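\documentclass[leqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\phi}{\varphi}
\let\epsilon\varepsilon
\newcommand{\Compact}{\operatorname{K}}
\newcommand{\CB}{\operatorname{CB}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Frobenius Reciprocity for Operator Modules]
{Frobenius Reciprocity for Operator Modules: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crisp and Higson showed that the Haagerup tensor product functor of a
$C^*$-correspondence has a left adjoint whenever the left action is by
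compact operators, and they deduced a Frobenius reciprocity theorem for
parabolic induction. We give short, self-contained proofs of both results,
working from the definition of the Haagerup norm.
\end{abstract}

\maketitle

\section{Introduction}

Rieffel taught operator algebraists to regard an induced representation as a
tensor product with a Hilbert $C^*$-module \cite{Rieffel}, and Clare
extended this point of view to parabolic induction for real reductive groups
\cite{Clare}. One would like Frobenius reciprocity to say that the conjugate
module provides an adjoint functor. Among Hilbert $C^*$-modules this is true
only in a weak sense \cite{CCH2}, but Crisp and Higson found that it becomes
literally true among operator modules. They proved that if $E$ is a
$C^*$-correspondence from $A$ to $B$ on which $A$ acts by compact operators,
then there is a natural isomorphism
\[
\CB_B(E^*\otimes_{hA}X,\,Y)\cong \CB_A(X,\,E\otimes_{hB}Y)
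\]
for all operator $A$-modules $X$ and all operator $B$-modules $Y$
\cite[Theorem~2.17]{CH}. Applied to Clare's module, this makes parabolic
restriction a left adjoint of parabolic induction \cite[Theorem~3.3]{CH}.
Crisp later showed that the compactness hypothesis is necessary
\cite{Crisp1}.

The only proof of the adjunction that we know of is the one in \cite{CH},
which is recalled in \cite{Crisp1,Crisp2}. It has three ingredients:
\begin{enumerate}[\rm (a)]
\item Blecher's isomorphism $E\otimes_{hB}E^*\cong\Compact_B(E)$, which is
used to define a unit map;
\item the associativity of the balanced Haagerup tensor product, along with
the isomorphisms $A\otimes_{hA}X\cong X$; and
\item the description of adjunctions by units and counits, which leaves two
identities to be checked on triple tensor products.
\end{enumerate}

In this note we shall prove the theorem without invoking any of the three.
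We write the isomorphism as a single equation,
\[
T(e^*\otimes x)=e^*\cdot S(x),
\]
and solve it for each of $S$ and $T$ in terms of the other. The analysis
needed for this is one formula for the Haagerup norm, which we obtain in a
few lines from the polar decomposition of a matrix over $E$. The argument
occupies Section~\ref{sec-modules}. In Section~\ref{sec-parabolic} we shall
verify the compactness hypothesis for Clare's module, by writing a
convolution operator explicitly as an integral of rank-one operators over a
maximal compact subgroup. The separate results of \cite{CH} on irreducible
modules and on second adjoints play no part here.

Several of the ideas have earlier sources. The overall plan is that of the
algebraic adjunction between tensor product and Hom. The norm formula is a
version of Blecher's description of Haagerup tensor products with Hilbert
$C^*$-modules as spaces of module maps, which underlies (a); see
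\cite{Blecher} and \cite[Section~8.2]{BlM}. Our proof of it reduces his
method of factoring $E$ approximately through the modules $B^m$ to a single
step, using a standard device from $C^*$-algebra theory (compare
\cite[Section~1.4]{Pedersen}). The compactness of the action on Clare's
module is due to Clare, Crisp and Higson \cite[Section~4]{CCH1}, who reduce
a general integral kernel to elementary ones. The formula that replaces
their argument is modeled on the classical computation of kernels in the
compact picture of the principal series \cite[Chapter~X]{Knapp1}.

\section{Operator Modules and Hilbert C*-Modules}
\label{sec-modules}

We begin with the definitions, for which the standard references are
\cite{BlM} and \cite{Lance}. Matrices will be finite and rectangular, of any
sizes for which our formulas make sense. A rectangular matrix over an
operator space is normed by padding it with zeros, and linear maps are
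applied to matrices entry by entry.

\begin{definition}
Let $B$ be a $C^*$-algebra. A (left) \emph{operator $B$-module} is an
operator space $Y$ with a left action of $B$ such that $BY$ spans a dense
subspace of $Y$, and $\|by\|\le\|b\|\,\|y\|$ for all matrices $b$ over $B$
and $y$ over $Y$. Right modules are defined in the same way. The morphisms
are the completely bounded module maps, and we write $\CB_B(Y,Y')$ for the
space of these.
\end{definition}

Given matrices $w$ and $y$ over a right operator $B$-module $W$ and a left
operator $B$-module $Y$, we form the matrix
\[
w\odot y=\bigl[\,{\textstyle\sum_k} w_{ik}\otimes y_{kj}\,\bigr]
\]
over the algebraic tensor product $W\otimes_B Y$. Every matrix over
$W\otimes_B Y$ has this form. The \emph{Haagerup tensor product}
$W\otimes_{hB}Y$ is the Hausdorff completion of $W\otimes_B Y$ for the
seminorms
\begin{equation}\label{eq-haagerup}
\|z\|=\inf\bigl\{\,\|w\|\,\|y\| \,:\, z=w\odot y\,\bigr\}.
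\end{equation}
See \cite[Section~3.4]{BlM}.

Now let $E$ be a right Hilbert $C^*$-module over $B$. We identify $e\in E$
with the adjointable operator $b\mapsto eb$ from $B$ to $E$. This places
$B$, $E$ and $E^*=\{e^*:e\in E\}$ inside the $C^*$-algebra of adjointable
operators on $E\oplus B$, and we give them the matrix norms that they
inherit. By the $C^*$-identity these are the norms used in \cite{CH}. In
this notation $\langle e,f\rangle=e^*f$, and the algebra $\Compact_B(E)$ of
\emph{compact operators} is the closed span of the products $fg^*$, with
$f,g\in E$.

If a $C^*$-algebra $A$ acts on $E$ through a nondegenerate
$*$-homomorphism into the adjointable operators, then $E$ is called a
\emph{$C^*$-correspondence from $A$ to $B$}. Composition of operators
makes $E$ an operator $A$-$B$-bimodule and $E^*$ an operator
$B$-$A$-bimodule. The functors that concern us are
\[
Y\longmapsto E\otimes_{hB}Y
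\qquad\text{and}\qquad
X\longmapsto E^*\otimes_{hA}X .
\]

\subsection{A Formula for the Norm}

Fix an operator $B$-module $Y$, and write $Z=E\otimes_{hB}Y$. We pair
elements of $E^*$ with algebraic tensors by the rule
\[
e^*\cdot(f\otimes y)=(e^*f)\,y\in Y,
\]
and we pair matrices by matrix multiplication. If $v$ and $e$ are matrices
over $E$, and $y$ is a matrix over $Y$, then $v^*\cdot(e\odot y)=(v^*e)y$
has norm at most $\|v\|\,\|e\|\,\|y\|$. So by \eqref{eq-haagerup} the
pairing extends to $Z$, and
\begin{equation}\label{eq-pairing}
\|v^*\cdot z\|\le\|v\|\,\|z\|
\end{equation}
for all matrices $v$ over $E$ and $z$ over $Z$.

\begin{lemma}\label{lem-norm}
If $z$ is a matrix over $Z$, then
\[
\|z\|=\sup\bigl\{\,\|v^*\cdot z\| \,:\,
\text{$v$ is a matrix over $E$ with $\|v\|\le1$}\,\bigr\}.
\]
In particular, the map $j\colon Z\to\CB(E^*,Y)$ defined by
$j(z)(e^*)=e^*\cdot z$ is an isometry.
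\end{lemma}

\begin{proof}
By \eqref{eq-pairing} the supremum is at most $\|z\|$ and depends
continuously on $z$. So it suffices to prove the opposite inequality when
$z=e\odot y$. For $\epsilon>0$, define a matrix over $E$ by
\[
v=e\,(e^*e+\epsilon)^{-1/2}.
\]
The functional calculus for $e^*e$ gives $\|v\|\le1$ and
\[
\|e-vv^*e\|=\|\epsilon\, e\,(e^*e+\epsilon)^{-1}\|
\le\sup_{t\ge0}\frac{\epsilon t}{t^2+\epsilon}\le\sqrt\epsilon .
\]
The matrix $v^*e$ has entries in $B$, so it can be moved across the tensor
sign:
\[
z=v\odot(v^*\cdot z)+(e-vv^*e)\odot y .
\]
Hence $\|z\|\le\|v^*\cdot z\|+\sqrt\epsilon\,\|y\|$, and the formula
follows.

If $z$ is a single element of $Z$, then
$j(z)(v^*)=v^*\cdot\diag(z,\dots,z)$. This gives $\|j(z)\|_{\cb}\le\|z\|$ by
\eqref{eq-pairing}, and taking $v$ to be a row gives
$\|j(z)\|_{\cb}\ge\|z\|$ by the formula just proved.
\end{proof}

\subsection{The Adjunction Theorem}

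We can now prove the theorem of Crisp and Higson.

\begin{theorem}\label{thm-adjunction}
Let $E$ be a $C^*$-correspondence from $A$ to $B$ on which $A$ acts by
compact operators. For every operator $A$-module $X$ and every operator
$B$-module $Y$, the equation
\begin{equation}\label{eq-main}
T(e^*\otimes x)=e^*\cdot S(x)\qquad(e\in E,\ x\in X)
\end{equation}
defines an isometric isomorphism
\[
\CB_B(E^*\otimes_{hA}X,\,Y)\cong\CB_A(X,\,E\otimes_{hB}Y),
\qquad T\longleftrightarrow S,
\]
which is natural in $X$ and $Y$.
\end{theorem}

\begin{proof}
Suppose first that $S$ is given. The right side of \eqref{eq-main} is
$B$-linear in $e^*$, and it is $A$-balanced because
$(e^*a)\cdot z=e^*\cdot(az)$. For matrices $v$ and $x$ we have
$\|v^*\cdot S(x)\|\le\|S\|_{\cb}\|v\|\,\|x\|$ by \eqref{eq-pairing}. So
\eqref{eq-main} defines a unique morphism $T$, and
$\|T\|_{\cb}\le\|S\|_{\cb}$.

Suppose next that $T$ is given. For $x\in X$ define $T_x\in\CB(E^*,Y)$ by
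$T_x(e^*)=T(e^*\otimes x)$, so that $\|T_x\|_{\cb}\le\|T\|_{\cb}\|x\|$.
Equation \eqref{eq-main} reads $T_x=j(S(x))$. Since $j$ is an isometry, its
range $j(Z)$ is closed, and we claim that it contains every $T_x$.

For $\theta\in\Compact_B(E)$, consider the map
\[
e^*\longmapsto T(e^*\theta\otimes x).
\]
It depends linearly on $\theta$, and its completely bounded norm is at most
$\|T_x\|_{\cb}\|\theta\|$. When $\theta=fg^*$ it is equal to
$j\bigl(f\otimes T(g^*\otimes x)\bigr)$, because $T$ is $B$-linear. It
therefore lies in $j(Z)$ for every compact $\theta$. Taking $\theta$ to be
the operator by which $a\in A$ acts, we find that $T_{ax}\in j(Z)$. The
elements $ax$ span a dense subspace of $X$, so the claim follows.

Thus \eqref{eq-main} has a unique solution, the linear map
$S(x)=j^{-1}(T_x)$. It is $A$-linear, since
\[
e^*\cdot S(ax)=T(e^*a\otimes x)=e^*\cdot\bigl(aS(x)\bigr)
\]
for all $e\in E$. If $x$ is a matrix over $X$, then by Lemma~\ref{lem-norm}
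\[
\|S(x)\|=\sup_{\|v\|\le1}\|v^*\cdot S(x)\|
=\sup_{\|v\|\le1}\|T(v^*\odot x)\|\le\|T\|_{\cb}\|x\| .
\]
So \eqref{eq-main} is a linear bijection between the two spaces of
morphisms, with $\|S\|_{\cb}=\|T\|_{\cb}$.

Finally, let $p\colon X'\to X$ and $q\colon Y\to Y'$ be morphisms. Since
$e^*\cdot(\id\otimes q)(z)=q(e^*\cdot z)$, the maps $qT(\id\otimes p)$ and
$(\id\otimes q)Sp$ satisfy \eqref{eq-main} whenever $T$ and $S$ do. This is
naturality.
\end{proof}

\begin{remark}
If $S$ is the identity map of $E\otimes_{hB}Y$, then $T$ sends
$e^*\otimes(f\otimes y)$ to $\langle e,f\rangle y$. This is the counit in
\cite{CH}, so the two adjunctions coincide.
\end{remark}

\begin{remark}
Crisp has noted that the adjunction is completely isometric
\cite[Section~3.1]{Crisp2}, and our proof gives this too. If $[S_{ij}]$ and
$[T_{ij}]$ are corresponding $n\times n$ matrices of morphisms, then
\[
\bigl[T_{ij}(v^*\odot x)\bigr]=\diag(v,\dots,v)^*\cdot\bigl[S_{ij}(x)\bigr].
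\]
So both norm estimates above carry over, provided that block-diagonal
matrices of this kind suffice in Lemma~\ref{lem-norm}. They do. If $r$ is a
row listing all the vectors of $E$ that occur in a matrix $z$ of algebraic
tensors, then $z=e\odot y$ with $e=\diag(r,\dots,r)$, and
$e(e^*e+\epsilon)^{-1/2}$ has the same block-diagonal form as $e$.
\end{remark}

\section{Parabolic Induction}
\label{sec-parabolic}

Let $G$ be the group of real points of a connected reductive group defined
over $\mathbb R$. Let $P=LN$ be a parabolic subgroup, and let $K$ be a
maximal compact subgroup. The groups $G$, $L$ and $N$ are unimodular, and
$G=KP$. The invariant measures can be normalized so that, for $F\in C_c(G)$,
\begin{equation}\label{eq-haar}
\begin{aligned}
\int_G F(g)\,dg&=\int_{G/N}\int_N F(gn)\,dn\,d(gN)\\
&=\int_K\int_L\int_N F(kn\ell)\,dn\,d\ell\,dk .
\end{aligned}
\end{equation}
The second line is the usual decomposition of Haar measure along $G=KP$,
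since $dn\,d\ell$ is a right Haar measure on $P=NL$. See
\cite[Chapter~VIII]{Knapp2}.

\subsection{Clare's Bimodule}

Write $\delta(\ell)=|\det(\operatorname{Ad}_\ell|_{\mathfrak n})|$ for
$\ell\in L$. Clare's $C^*$-correspondence $C^*_r(G/N)$, from $C^*_r(G)$ to
$C^*_r(L)$, is the completion of $C_c(G/N)$ for the operations
\[
\begin{aligned}
(\phi*f)(x)&=\int_G\phi(g)f(g^{-1}x)\,dg,\\
(fb)(x)&=\int_L\delta(\ell)^{-\frac12}f(x\ell^{-1})\,b(\ell)\,d\ell,\\
\langle h,f\rangle(\ell)&=\delta(\ell)^{\frac12}
\int_{G/N}\overline{h(x)}\,f(x\ell)\,dx,
\end{aligned}
\]
where $\phi\in C_c(G)$, $b\in C_c(L)$ and $f,h\in C_c(G/N)$. See
\cite{Clare} and \cite[Section~4]{CCH1}.

For $\phi\in C_c(G)$ write $\phi^*(g)=\overline{\phi(g^{-1})}$, and for
$k\in K$ define $\phi_k\in C_c(G/N)$ by
\[
\phi_k(gN)=\int_N\phi(gnk^{-1})\,dn .
\]

\begin{lemma}\label{lem-compact}
If $\phi,\psi\in C_c(G)$, then $\phi*\psi^*$ acts on $C^*_r(G/N)$ as the
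norm-convergent integral of rank-one operators
\[
\int_K\phi_k\,(\psi_k)^*\,dk .
\]
Consequently $C^*_r(G)$ acts on $C^*_r(G/N)$ by compact operators.
\end{lemma}

\begin{proof}
The right action of $L$ on $G/N$ is proper. So for functions $f$ supported
in a fixed compact subset of $G/N$ we have
\[
\|f\|^2\le\|\langle f,f\rangle\|_{L^1(L)}
\le\text{constant}\cdot\|f\|_\infty^2 .
\]
It follows that a continuous, compactly supported function on $K\times G/N$
defines a norm-continuous map from $K$ to $C^*_r(G/N)$, whose integral may
be computed pointwise. This applies to $\phi_k$, to $\psi_k$, and to
$\phi_k\langle\psi_k,f\rangle$ for $f\in C_c(G/N)$. In particular the
integral in the statement converges in norm to a compact operator.

Let $f\in C_c(G/N)$ and put $h=\psi^**f$. By the first line of
\eqref{eq-haar},
\[
\langle\psi_k,f\rangle(\ell)
=\delta(\ell)^{\frac12}\int_G\overline{\psi(gk^{-1})}\,f(g\ell N)\,dg
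=\delta(\ell)^{\frac12}\,h(k\ell N).
\]
Since $k\ell N=kn\ell N$ for all $n\in N$, the second line of
\eqref{eq-haar} now gives
\begin{multline*}
\int_K\bigl(\phi_k\langle\psi_k,f\rangle\bigr)(gN)\,dk
=\int_K\int_L\int_N\phi(g\ell^{-1}n^{-1}k^{-1})\,h(kn\ell N)
\,dn\,d\ell\,dk\\
=\int_G\phi(g\gamma^{-1})\,h(\gamma N)\,d\gamma=(\phi*h)(gN).
\end{multline*}
This proves the formula. The last assertion follows because the products
$\phi*\psi^*$ span a dense subspace of $C^*_r(G)$.
\end{proof}

\subsection{Frobenius Reciprocity}

Following \cite{CH}, we define parabolic induction and restriction of
operator modules by
\[
\begin{aligned}
\Ind_P^GY&=C^*_r(G/N)\otimes_{hC^*_r(L)}Y,\\
\Res_P^GX&=C^*_r(G/N)^*\otimes_{hC^*_r(G)}X .
\end{aligned}
\]

\begin{theorem}
For all operator $C^*_r(G)$-modules $X$ and all operator $C^*_r(L)$-modules
$Y$, equation \eqref{eq-main} defines a natural isometric isomorphism
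\[
\CB_{C^*_r(L)}(\Res_P^GX,\,Y)\cong\CB_{C^*_r(G)}(X,\,\Ind_P^GY).
\]
\end{theorem}

\begin{proof}
Lemma~\ref{lem-compact} shows that Theorem~\ref{thm-adjunction} applies to
$E=C^*_r(G/N)$.
\end{proof}

\begin{remark}
In this case the solution of \eqref{eq-main} for $S$ is explicit:
\[
S\bigl((\phi*\psi^*)x\bigr)
=\int_K\phi_k\otimes T\bigl((\psi_k)^*\otimes x\bigr)\,dk .
\]
Indeed, by Lemma~\ref{lem-compact} the two sides have the same pairing with
every $e^*$.
\end{remark}

\begin{remark}
The $L^1$-norm dominates the full $C^*$-norm as well as the reduced one, so
this section applies without change to the full group $C^*$-algebras and the
correspondence $C^*(G/N)$.
\end{remark}

\end{document}
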